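\documentclass[oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerasm}{Assumption}
\newenvironment{asm}[1]{\renewcommand\theinnerasm{#1}\innerasm}{\endinnerasm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Th}{\mathcal{T}}
\newcommand{\reppre}{(\Sigma,\Pi_{\mathsf{rep}})}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\edge}{\rightsquigarrow}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
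\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}

\title{A short proof of a corrected criterion for external univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A second-order generalized algebraic theory is externally univalent when the category with families that it generates has identity types agreeing with chosen homotopy relations on its sorts. Bocquet's main theorem derives this property from three syntactic assumptions.

We show that the theorem is false in its stated generality, and we give a short proof of a corrected version. The correction is a fourth assumption, a composition law for the relations that interpret the sorts. It is necessary whenever these relations restrict to the homotopy relations. It is automatic for first-order theories and for theories whose sorts are all closed or representable. For these theories, which include all of Bocquet's applications, we prove the theorem exactly as stated. The proof uses parametricity only to transport, and defines the identity types of function types pointwise.
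\end{abstract}

\maketitle

\section{Introduction}

Nothing that can be said in the language of categories distinguishes two isomorphic objects. One expects the same of equivalent types in a type theory, whether or not the univalence axiom is assumed. Bocquet~\cite{Boc22} turned this expectation into a precise property of a second-order generalized algebraic theory (SOGAT). The theory is identified with the category with families (CwF) that it generates, and each sort is given a homotopy relation, such as isomorphism of objects or equivalence of types. The theory satisfies \emph{external univalence} if this CwF has identity types that agree with the homotopy relations.

The main theorem of that paper \cite[Theorem~7.14]{Boc22} asserts that external univalence follows from three assumptions. Assumption (A1) interprets every type by a relation, whose elements we call \emph{edges}, in a way that all operations respect. Assumption (A2) provides reflexive edges. Assumption (A3) provides fillers in dimensions one and two for the generating sorts.

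Our aim is a simpler proof. We cannot give one for the statement as printed, because that statement is false. We prove the following instead.
\begin{itemize}
\item Some theory satisfies (A1)--(A3) but not external univalence (Theorem~\ref{thm:counter}).
\item External univalence follows from (A1)--(A3) and a further assumption (A4): an edge in a sort can be composed with an edge that lies over a reflexive loop (Theorem~\ref{thm:main}).
\item Given (A1)--(A3), assumption (A4) is equivalent to external univalence, provided that edges over reflexive loops yield homotopies (Theorem~\ref{thm:necessary}).
\item The printed statement, with no further assumption, holds for every first-order theory and for every theory whose sorts are all closed or representable (Corollary~\ref{cor:printed}). This covers all the applications in~\cite{Boc22}.
\end{itemize}

The original argument takes the edges themselves as identity types, so it has to contract the singletons of edges in every type. To do this it introduces inductively generated contractibility witnesses and a model of relational equivalences. It then builds centers and paths separately for $\Sigma$ and for $\Pi$, first for representable types and then for all types.

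We need none of these constructions, because we use edges only to transport. Once every type has transport, the identity types can be chosen freely, and on function types we choose them pointwise. The singleton of a function is then a product of singletons. The one property that we need of a singleton is that any two elements are joined by an edge, and this passes to sums and products at once. Function extensionality and saturation follow with no further work. The argument is given in Section~\ref{sec:proof} and uses no lemma of~\cite{Boc22}.

\subsection*{Example: transporting a function}

Let $X$ be representable and $\bS$ a sort. Suppose that we want to transport a function $f:(x:X(\gamma))\to \bS(\gamma,x)$ along an edge $e:\gamma\edge\gamma'$, and to join $f$ to the result by an edge. Fix $x':X(\gamma')$. Every pair $y=(x,p)$ with $p:x\edge_e x'$ proposes a value $m(y)$ at $x'$, namely the transport of $f(x)$. We must select one value $m(y_0)$ and join it to $f(x)$ for \emph{every} $y$. What we have is
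\[ f(x)\edge m(y)\edge m(y_0), \]
where the second edge lies over a reflexive loop. Assumption (A4) says that such a pair of edges can be composed.

In \cite[Construction~6.22]{Boc22} the required edge is obtained by transporting in the type of edges of $\bS$. That step uses the center of a contractibility witness which is not a subterm of the witness under analysis, so the induction of \cite[Lemma~7.11]{Boc22} is not well founded. The type of edges of $\bS$ may itself contain functions into $\bS$, and the argument then calls itself. Our counterexample is a theory in which this circle cannot be broken.

\subsection*{Related work}

\subsubsection*{External univalence}
SOGATs go back to Uemura~\cite{Uem23}. The setting and the assumptions (A1)--(A3) are Bocquet's, and external univalence is put to use in his later paper~\cite{Boc23}. We know of no other proof of the criterion and of no earlier correction. Several ideas below are taken from~\cite{Boc22}: the decomposition of types into monomials, the construction of reflexive loops (Lemmas~7.3--7.5 there), the choice of $m(y_0)$ above, the passage from homogeneous to heterogeneous paths (Construction~6.17), and the device of transporting backwards and then forwards to obtain a computation rule (Theorem~5.10).

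\subsubsection*{Parametricity and cubical models}
The edge relations are a form of the parametricity translation for dependent types~\cite{BJP12}. Such translations are combined with transport in~\cite{AK18,TTS21}. That path induction reduces to transport and contractibility of singletons is an observation of Coquand, used for instance in~\cite{BCH14}. Our countermodel relies on the connectedness of the interval in cubical sets, one of the axioms isolated by Orton and Pitts~\cite{OP18}.

\subsubsection*{Identity types of sums and products}
Our identity types on $\Sigma$-types have the shape of the identity contexts of Gambino and Garner~\cite{GG08}; see van den Berg~\cite{vdB18} for identity types with a weak computation rule. The isomorphism between a pointwise singleton and a product of singletons is the idea behind Voevodsky's proof that weak function extensionality implies function extensionality \cite[\S4.9]{HoTT}.

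\section{Background}

\subsection{Notations}

We reason in the type theory of a CwF, with named variables, and leave weakenings implicit. A phrase such as ``for every $x$ there is $y$'' means that we have a term $y$ in the context that lists the given data. This matters because we apply the parametricity translation to terms that we have constructed. Telescopes are identified with their iterated $\Sigma$-types, and $\cong$ denotes strict isomorphism.

A \emph{reflexive relation} on a type $A$ over $\Gamma$ is a type $I(a,a')$ over $\Gamma.A.A$ with a term $\refl:I(a,a)$. Its \emph{singleton} is the type
\[ \Sing_I(a)\triangleq(a':A)\times I(a,a') \]
over $\Gamma.A$, with base point $(a,\refl)$.

\subsection{Second-order generalized algebraic theories}

A $\reppre$-CwF is a CwF with a second family of \emph{representable} types, mapping to its types. Both families have $\Unit$- and $\Sigma$-types, and there are $\Pi$-types with representable domain. All of these satisfy the $\beta$- and $\eta$-rules.

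A \emph{SOGAT} $\Th$ is a $\reppre$-CwF freely generated by sorts, operations, and equations between terms. There may be infinitely many generators. A sort $\bS$ is a generating type, possibly representable, over a context $\partial\bS$. It is \emph{closed} if $\partial\bS$ is isomorphic to the empty context. A morphism out of $\Th$ amounts to an interpretation of the generators.

\begin{defi}
A \emph{basic type} is a substitution instance $\bS(\sigma)$ of a sort. It is a basic representable type if $\bS$ is representable. The \emph{monomials} with \emph{head} $\bS$ are generated from the basic types $\bS(\sigma)$ by forming $\Pi(X,M)$, where $X$ is a basic representable type and $M$ is a monomial with head $\bS$.
\end{defi}

\begin{lem}\label{lem:normal}
Every context of $\Th$ is an iterated extension of the empty context. Every type is isomorphic to a telescope of monomials, and every representable type to a telescope of basic representable types.
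\end{lem}
\begin{proof}
Define a CwF $\Th'$ as follows. Its objects are the finite lists of types that form a context of $\Th$. Its types and representable types are those of $\Th$, equipped with an isomorphism as in the statement. Its substitutions and terms are those of $\Th$. The type formers lift to $\Th'$, uniformly in the context: telescopes concatenate, a product over a telescope is an iterated product, and products distribute over telescopes by
\begin{equation}\label{eq:choice}
(x:X)\to\bigl((a:A(x))\times B(x,a)\bigr)\;\cong\;\bigl(f:(x:X)\to A(x)\bigr)\times\bigl((x:X)\to B(x,f(x))\bigr).
\end{equation}
So $\Th'\to\Th$ is a morphism of $\reppre$-CwFs, bijective on substitutions and terms. Each sort lifts as a telescope of length one, and the operations and equations lift uniquely. Hence this morphism has a section.
\end{proof}

In particular we may regard any context as a closed type.

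\subsection{External univalence}

We recall the definitions of~\cite{Boc22}.

\begin{defi}
\emph{Weakly stable identity types} on $\Th$ consist of the following data, with no condition of compatibility with substitution.
\begin{itemize}
\item For every type $A$ over $\Gamma$ and term $x:A$, a type $\Id_{\Gamma,A,x}(y)$ over $\Gamma.A$ and a term $\refl:\Id_{\Gamma,A,x}(x)$.
\item For every substitution $\Delta\to\Gamma$, type $P(y,p)$ over $\Delta.A.\Id_{\Gamma,A,x}$ and term $d:P(x,\refl)$ over $\Delta$, a term $\J(y,p):P(y,p)$ and a term of $\Id_{\Delta,P(x,\refl),d}(\J(x,\refl))$.
\end{itemize}
A type $C$ over $\Gamma$ is then \emph{contractible} if it has a term and $\Id_{\Gamma.C,C,x}(y)$ has a term over $(\gamma:\Gamma,\ x,y:C)$. \emph{Function extensionality} holds if, for every $f:\Pi(A,B)$ over $\Gamma$, the following type is contractible:
\begin{equation}\label{eq:funext}
(g:\Pi(A,B))\times\bigl((a:A)\to\Id_{\Gamma.A,B,f(a)}(g(a))\bigr).
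\end{equation}
\end{defi}

\begin{defi}
\emph{Homotopy relations} on $\Th$ consist of a reflexive relation $\sim_\bS$ on every sort $\bS$. The theory satisfies \emph{external univalence} if it has weakly stable identity types that satisfy function extensionality and \emph{saturation}: every $\Sing_{\sim_\bS}$ is contractible.
\end{defi}

\section{Parametricity structures}\label{sec:param}

A \emph{parametricity structure} on $\Th$ is a section of the projection $\mathbf{PreReflGraph}(\Th)\to\Th$ from the $\reppre$-CwF of pre-reflexive graphs in $\Th$. We spell out what such a section provides.

\begin{itemize}
\item[(P1)] Each context $\Gamma$ has a type $\gamma\edge\gamma'$ of \emph{edges}, and each loop $\ell:\gamma\edge\gamma$ has a type of reflexivity witnesses. A \emph{reflexive loop} is a loop with such a witness, which we leave implicit.

Each type $A$ over $\Gamma$ has a type $a\edge_e a'$ of edges from $a:A(\gamma)$ to $a':A(\gamma')$ over $e:\gamma\edge\gamma'$. We write $A_E$ for this type, in the context $(\gamma,\gamma',e,a,a')$. Loops of $A$ over reflexive loops of $\Gamma$ have types of reflexivity witnesses too. These types are representable if $A$ is.

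\item[(P2)] Substitutions act functorially on edges and on reflexive loops. The edges and reflexive loops of $A[f]$ over $e$ are those of $A$ over $f(e)$. A term $t:A$ sends $e:\gamma\edge\gamma'$ to an edge $t(\gamma)\edge_e t(\gamma')$, and reflexive loops to reflexive loops, compatibly with substitution.

\item[(P3)] The empty context and $\Unit$ have a unique edge and a unique reflexivity witness. Edges and reflexive loops of $\Gamma.A$ and of $\Sigma$-types are pairs, on which the projections act in the evident way. For a $\Pi$-type with domain $A$,
\[ (f\edge_e f')\;=\;(a,a')\,(p:a\edge_e a')\to f(a)\edge_{(e,p)}f'(a'). \]
A reflexivity witness for a loop at $f$ is a function that makes its value on every reflexive loop of $A$ reflexive.
\end{itemize}

Since $\Th$ is free, a parametricity structure is given by choosing the edges and reflexivity witnesses of each sort and the action of each operation, subject to the equations of $\Th$.

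\begin{defi}\label{def:properties}
Let $A$ be a type over $\Gamma$. Below, $e:\gamma\edge\gamma'$ ranges over the edges of $\Gamma$, and $\ell$ over its reflexive loops.
\begin{enumerate}
\item $A$ \emph{has loops} if, for $\ell$ at $\gamma$, every $a:A(\gamma)$ has a reflexive loop over $\ell$.
\item $A$ \emph{has lifts} if every $a:A(\gamma)$ is the source of an edge over $e$, and every $a':A(\gamma')$ is the target of an edge over $e$. Passing to the other end of that edge is called \emph{transport}.
\item $A$ \emph{composes} if there are operations
\begin{align*}
&(a\edge_e b),\ (b\edge_\ell b')\ \longmapsto\ (a\edge_e b') &&\text{for $\ell$ at $\gamma'$,}\\
&(a'\edge_\ell a),\ (a\edge_e b)\ \longmapsto\ (a'\edge_e b) &&\text{for $\ell$ at $\gamma$.}
\end{align*}
\item $A$ \emph{has all paths} if, for $\ell$ at $\gamma$, there is an edge $a\edge_\ell a'$ for all $a,a':A(\gamma)$.
\item $A$ is \emph{codiscrete} if there is an edge $a\edge_e a'$ for all $a:A(\gamma)$ and $a':A(\gamma')$.
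\end{enumerate}
\end{defi}

\begin{lem}\label{lem:closure}
All five properties are stable under substitution and isomorphism. Properties (1), (2) and (5) hold for $\Unit$ and pass from $A$ and $B$ to $\Sigma(A,B)$. If $B$ is codiscrete, so is $\Pi(A,B)$.
\end{lem}
\begin{proof}
The first claim follows from (P2), as substitutions and isomorphisms preserve edges and reflexive loops. The others follow from (P3). For $\Sigma$, choose an edge in $A$ and then an edge in $B$ over it. For $\Pi$, choose an edge in $B$ for every $(a,a',p)$.
\end{proof}

\section{Proving external univalence}\label{sec:proof}

Let $\Th$ be a SOGAT with homotopy relations. Each assumption is in force from the point where it is stated. The first three are those of~\cite{Boc22}, in the vocabulary of Section~\ref{sec:param}. Conditions (2) and (3) of Definition~\ref{def:properties} each have two halves, exchanged by reversing all edges, and we only ever prove the first half.

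\subsection{Reflexive loops}

\begin{asm}{(A1)}
$\Th$ is equipped with a parametricity structure.
\end{asm}

\begin{asm}{(A2)}
For every representable type $\Delta$ over a context $\Gamma$ and every sort $\bS$, the type $(\delta:\Delta)\to\bS(\tau(\delta))$ over the context $(\gamma:\Gamma,\ \tau:\Delta\to\partial\bS)$ has loops.
\end{asm}

Unfolded by (P3), this is a congruence operation from $\Delta$ to $\bS$ in the sense of \cite[Definition~7.2]{Boc22}.

\begin{lem}\label{lem:loops}
Every type has loops. Every element of every context has a reflexive loop.
\end{lem}
\begin{proof}
Up to isomorphism, every monomial is a substitution instance of a type as in (A2). Apply Lemmas~\ref{lem:normal} and~\ref{lem:closure}.
\end{proof}

\subsection{Lifts}

For a sort $\bS$ and an edge $e:\sigma\edge\sigma'$ in $\partial\bS$, put
\[ \Out_\bS(e,a)\triangleq(a':\bS(\sigma'))\times(a\edge_e a'),\qquad
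   \In_\bS(e,a')\triangleq(a:\bS(\sigma))\times(a\edge_e a'). \]
These are types over $(\sigma,\sigma',e,a)$ and $(\sigma,\sigma',e,a')$ respectively.

\begin{asm}{(A3)}
For every sort $\bS$, each of the types $\Out_\bS$, $\In_\bS$ and $\Sing_{\sim_\bS}$ has a term and has all paths.
\end{asm}

These are the operations $\mathsf{center}$ and $\mathsf{hpath}$ for the three kinds of basic contractible types in~\cite{Boc22}.

\begin{lem}\label{lem:monomial}
Every basic type has lifts. Every monomial whose head composes has lifts and composes.
\end{lem}
\begin{proof}
The terms of $\Out_\bS$ and $\In_\bS$ give the first claim. For the second we use induction on the number of binders. Let $X$ be a basic representable type over $\Gamma$, and let $M$ be a type over $\Gamma.X$ that has lifts and composes. We show that $\Pi(X,M)$ has both properties.

\emph{Composition.} Let $u:f\edge_e g$ and $v:g\edge_\ell g'$. Given $p:x\edge_e x'$, Lemma~\ref{lem:loops} provides a reflexive loop $k$ at $x'$ over $\ell$. Compose in $M$ the edges
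\[ u(p):f(x)\edge_{(e,p)}g(x'),\qquad v(k):g(x')\edge_{(\ell,k)}g'(x'). \]
Abstracting over $x,x',p$ gives $f\edge_e g'$.

\emph{Lifts.} Let $e:\gamma\edge\gamma'$ and $f:\Pi(X,M)(\gamma)$. Let $\Theta$ be the context $(\gamma,\gamma',e,f,x':X(\gamma'))$, and let $\pi:\Theta\to\Gamma.X$ be the projection to $(\gamma',x')$. The type
\[ Y\triangleq(x:X(\gamma))\times(x\edge_e x') \]
over $\Theta$ is an instance of some $\In_\bS$, so it has a term $y_0$ and all paths. For $y=(x,p):Y$, lift $(e,p)$ in $M$ starting from $f(x)$. This gives
\[ m(y):M(\gamma',x'),\qquad w(y):f(x)\edge_{(e,p)}m(y). \]
Define $g(x')\triangleq m(y_0)$.

Take a reflexive loop $k$ at the generic element of $\Theta$. Since $Y$ has all paths, there is an edge $y\edge_k y_0$. Now $m$ is a term of $M[\pi]$ over $\Theta.Y$, so by (P2) it sends this edge to an edge $m(y)\edge_{\pi(k)}m(y_0)$. The loop $\pi(k)$ is reflexive. We may therefore compose with $w(y)$ and obtain $f(x)\edge_{(e,p)}g(x')$. Abstracting over $x,x',p$ gives $f\edge_e g$.
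\end{proof}

\begin{lem}\label{lem:composes}
If $A_E$ has lifts, then $A$ composes.
\end{lem}
\begin{proof}
Let $u:a\edge_e b$ and $v:b\edge_\ell b'$, with $\ell$ at $\gamma'$. The context $\Theta$ of tuples $\theta=(\gamma',\gamma,e,a)$ is an iterated extension of the context of $\gamma'$. By Lemma~\ref{lem:loops}, $\ell$ extends to a reflexive loop $k$ at $\theta$. Then $(k,v)$ is an edge from $(\theta,b)$ to $(\theta,b')$ in $\Theta.A(\gamma')$. Transport $u$ along it in the type $(\theta,z)\mapsto(a\edge_e z)$.
\end{proof}

We come to the assumption that is missing from~\cite{Boc22}.

\begin{asm}{(A4)}
Every sort composes.
\end{asm}

\begin{prop}\label{prop:lifts}
Every type has lifts. Every type that has all paths is codiscrete.
\end{prop}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:normal}, \ref{lem:closure} and~\ref{lem:monomial}. By Lemma~\ref{lem:composes}, every type then composes.

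Suppose that $A$ has all paths, and take $e:\gamma\edge\gamma'$, $a:A(\gamma)$ and $a':A(\gamma')$. Lift $e$ to an edge $a\edge_e b$. For a reflexive loop $\ell$ at $\gamma'$ there is an edge $b\edge_\ell a'$. Compose the two.
\end{proof}

\subsection{Path relations}

The next lemma is our form of path induction.

\begin{lem}\label{lem:extension}
Let $C$ be a codiscrete type over $\Gamma$ with a term $c_0$. Let $P$ be a type over $\Gamma.C$, and let $d:P(c_0)$.
\begin{enumerate}
\item There is a term $j(c):P(c)$ over $\Gamma.C$.
\item For this $j$ and every reflexive relation $R$ on $P$, there is a term of $R(c_0;d,j(c_0))$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a loop at $\gamma$. As $C$ is codiscrete, it extends to an edge $e(c):(\gamma,c_0)\edge(\gamma,c)$ for every $c:C$. Lift $e(c_0)$ backwards from $d$, and then lift $e(c)$ forwards from the result:
\[ u:d_0\edge_{e(c_0)}d,\qquad v(c):d_0\edge_{e(c)}j(c). \]
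This defines $j$. The triple $(e(c_0),u,v(c_0))$ is an edge of $\Gamma.C.P.P$ from $(\gamma,c_0,d_0,d_0)$ to $(\gamma,c_0,d,j(c_0))$. Transport $\refl:R(c_0;d_0,d_0)$ along it.
\end{proof}

\begin{defi}
A \emph{path relation} is a reflexive relation whose singleton is codiscrete.
\end{defi}

Path relations are stable under substitution and transfer along isomorphisms of types. By (A3) and Proposition~\ref{prop:lifts}, every $\sim_\bS$ is a path relation.

\begin{lem}\label{lem:path}
Every type has a path relation.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:normal} it suffices to treat $\Unit$, monomials, and $\Sigma$-types whose components have path relations. On $\Unit$ take the relation $\Unit$.

On a monomial, written as $(\delta:\Delta)\to\bS(\tau(\delta))$, take
\[ I(f,g)\triangleq(\delta:\Delta)\to f(\delta)\sim_\bS g(\delta). \]
By~\eqref{eq:choice}, its singleton is isomorphic to $(\delta:\Delta)\to\Sing_{\sim_\bS}(f(\delta))$, which is codiscrete by Lemma~\ref{lem:closure}.

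Now let $A$ and $B$ have path relations $I_A$ and $I_B$. Over $(\gamma,a,b)$, apply Lemma~\ref{lem:extension} to $\Sing_{I_A}(a)$ with its base point, the family $(a',p)\mapsto B(a')$, the term $b$, and the opposite of the relation $I_B$. We get $j(a',p):B(a')$ and $\beta:I_B(a;j(a,\refl),b)$. Put
\[ I((a,b),(a',b'))\triangleq(p:I_A(a,a'))\times I_B(a';j(a',p),b'). \]
This relation is reflexive by $(\refl,\beta)$. Its singleton is isomorphic to
\[ \bigl((a',p):\Sing_{I_A}(a)\bigr)\times\Sing_{I_B}(a';j(a',p)), \]
which is codiscrete by Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
A SOGAT with homotopy relations that satisfies (A1)--(A4) satisfies external univalence.
\end{thm}
\begin{proof}
Let $I_A$ be the path relation on $A$ given by Lemma~\ref{lem:path}. Define $\Id_{\Gamma,A,x}(y)\triangleq I_A(x,y)$, with the reflexivity of $I_A$.

\emph{Elimination.} Let $\Delta\to\Gamma$, $P$ and $d$ be given. Over $\Delta$, the type $\Sing_{I_A}(x)$ is codiscrete and has the base point $c_0=(x,\refl)$. Regard $P$ as a family over it. Lemma~\ref{lem:extension} provides $\J$ and a term $q:I_P(c_0;d,\J(c_0))$.

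The computation rule asks instead for a term of $I_{P(c_0)}(d,\J(c_0))$. The relation $I_P(c_0;-,-)$ is a path relation on $P(c_0)$. Apply Lemma~\ref{lem:extension}(1) to its singleton at $d$, the family $(z,r)\mapsto I_{P(c_0)}(d,z)$ and the term $\refl$. Evaluating the result at $(\J(c_0),q)$ gives the required term.

\emph{Contractibility.} A codiscrete type $C$ with a term is contractible. Indeed, over $(\gamma,x:C)$ we apply Lemma~\ref{lem:extension}(1) to $C$ with base point $x$, the family $\Id_{\Gamma.C,C,x}$ and the term $\refl$.

Saturation is the case $C=\Sing_{\sim_\bS}$. Function extensionality is the case $C=(a:A)\to\Sing_{I_B}(a;f(a))$, because the type~\eqref{eq:funext} is isomorphic to this one by~\eqref{eq:choice}.
\end{proof}

\subsection{Necessary conditions}

From now on, assumptions hold only where they are mentioned.

\begin{thm}\label{thm:necessary}
Assume (A1)--(A3). Then (A4) holds if and only if both of the following hold:
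\begin{enumerate}
\item $\Th$ satisfies external univalence;
\item in every sort $\bS$, an edge $a\edge_\ell a'$ over a reflexive loop yields a homotopy $a\sim_\bS a'$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (A4). Then (1) is Theorem~\ref{thm:main}. For (2), let $v:a\edge_\ell a'$ with $\ell$ at $\sigma$, and take a loop $k$ at $a$ over $\ell$. Then $(\ell,k,v)$ is an edge from $(\sigma,a,a)$ to $(\sigma,a,a')$. Transport $\refl:a\sim_\bS a$ along it.

Conversely, assume (1) and (2), and let $b\edge_\ell b'$ be an edge in $\bS$ over a reflexive loop. By (2) we get $h:b\sim_\bS b'$. By saturation, $(b,\refl)$ and $(b',h)$ are identified in $\Sing_{\sim_\bS}(b)$, in either order. So $\J$ carries any family over this fiber of $\bS$ from $b$ to $b'$, and from $b'$ to $b$. Applied to families of edges with one end fixed, this gives both composition operations.
\end{proof}

Condition (2) is the intended relation between edges and homotopies. Whenever it holds, Theorem~\ref{thm:main} therefore establishes the conclusion of \cite[Theorem~7.14]{Boc22} in every case in which that conclusion is true.

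\section{A counterexample}\label{sec:counter}

We build a theory in which the edges of a sort $\bS$ are encoded by functions into $\bS$. The encoding will turn out not to be invariant under homotopy.

\subsection{The theory}

The theory $\Th_0$ has four sorts and no equations. The sorts are
\begin{itemize}
\item a closed sort $\bP$ and a closed representable sort $\bX$;
\item a sort $\bS(p,x)$, for $p:\bP$ and $x:\bX$;
\item a sort $\bQ(p,h)$, for $p:\bP$ and $h:(x:\bX)\to\bS(p,x)$.
\end{itemize}
We abbreviate
\[ D\triangleq(p:\bP)\times(x:\bX)\times\bS(p,x),\qquad
   B(p)\triangleq\bigl(h:(x:\bX)\to\bS(p,x)\bigr)\times\bQ(p,h), \]
and we regard any $a:\bS(p,x)$ as the element $(p,x,a)$ of $D$. The first operation is $\rho(s,t):\bP$, for $s,t:D$. With it we define a type
\[ (s\approx t)\triangleq B(\rho(s,t)). \]
The other operations are as follows, where all free variables count as arguments.
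\begin{align*}
\mathbf{c}_{p,x}(y)&:\bS(p,x) &&\text{for } y:\bX,\\
\mathbf{sym}&:t\approx s &&\text{given } s\approx t,\\
\mathbf{e}_1&:\mathbf{c}_{p,x}(y)\approx\mathbf{c}_{p',x'}(y'),\\
\mathbf{e}_2&:a\approx\mathbf{c}_{p',x'}(x) &&\text{for } a:\bS(p,x),\\
\mathbf{e}_3&:a\approx a' &&\text{for } a,a':\bS(p,x),\\
\mathbf{e}_4&:h(x)\approx h'(x') &&\text{for } (h,q):B(p),\ (h',q'):B(p'),\\
\mathbf{cong}_n&:f(u)\approx f(v) &&\text{for } f:\bX^n\to D,\ u,v:\bX^n\quad(n\geq0),\\
\mathbf{tr}&:\bQ(p',h') &&\text{given } \bQ(p,h) \text{ and } (x,x':\bX)\to h(x)\approx h'(x').
\end{align*}
The homotopy relation on $\bS(p,x)$ is $\approx$, which is reflexive by $\mathbf{e}_3$. On the other sorts it is $\Unit$.

\begin{lem}\label{lem:assumptions}
$\Th_0$ satisfies (A1), (A2) and (A3).
\end{lem}
\begin{proof}
\emph{(A1).} The edge types of $\bP$, $\bX$ and $\bQ$ are $\Unit$. The edge type of $\bS$ from $a$ to $a'$ is $a\approx a'$, whatever the edge below. The types of reflexivity witnesses are $\Unit$ for all four sorts. By (P3) they have a unique element for every type, so we ignore them.

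The sorts $\bP$, $\bX$ and $\bQ$ are codiscrete. So is $B$: by (P3), an edge from $(h,q):B(p)$ to $(h',q'):B(p')$ amounts to a function $(x,x':\bX)\to h(x)\approx h'(x')$, and $\mathbf{e}_4$ is one. Every operation other than $\mathbf{c}$ takes values in an instance of $\bP$, $\bQ$ or $B$, so it can be given an action on edges. The action of $\mathbf{c}$ is $\mathbf{e}_1$. There are no equations to check.

\emph{(A2).} Only the sort $\bS$ needs an argument. By Lemma~\ref{lem:normal}, a representable type $\Delta$ is isomorphic to some $\bX^n$. A loop at $f:(\delta:\Delta)\to\bS(\tau(\delta))$ must give $f(\delta)\approx f(\delta')$ for every edge from $\delta$ to $\delta'$. Apply $\mathbf{cong}_n$ to $\delta\mapsto(\tau(\delta),f(\delta))$.

\emph{(A3).} Every singleton has its base point. For $\bP$ and $\bX$, the given endpoint provides the terms of $\Out$ and $\In$. The term of $\Out_\bQ$ comes from $\mathbf{tr}$, and that of $\Out_\bS$ is $(\mathbf{c}_{p',x'}(x),\mathbf{e}_2)$. The terms of $\In_\bQ$ and $\In_\bS$ are obtained from these with $\mathbf{sym}$.

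For $\bP$, $\bX$ and $\bQ$, the three types in (A3) are codiscrete, so they have all paths. For $\bS$, each of the three is a $\Sigma$-type of an instance of $\bS$ and an instance of $B$. Over a loop, the first components of two elements lie in the same fiber $\bS(p,x)$, and $\mathbf{e}_3$ joins them. The second components are joined because $B$ is codiscrete.
\end{proof}

\subsection{A model}

Consider cartesian cubical sets, that is, presheaves on the free category with finite products on an object with two points. They form a $\reppre$-CwF in which we count every type as representable. Let $\II$ be the representable interval, $0:\II$ one of its points, and $\Omega$ the subobject classifier. We write $[p]$ for the subterminal type of a proposition $p:\Omega$. Two facts hold in the internal logic.
\begin{itemize}
\item[(I1)] Every map $\II^n\to 1+1$ is constant. Indeed, at stage $k$ such a map is a map from the representable presheaf $\II^{k+n}$ to a constant presheaf.
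\item[(I2)] For all $y,y':\II$, the statement $\forall x.\ (x=y\lor x=y')$ is false. Indeed, if $y$ and $y'$ are given at stage $k$, the new coordinate at stage $k+1$ differs from both.
\end{itemize}

\begin{lem}\label{lem:model}
$\Th_0$ has an interpretation in cubical sets in which $\bP=\Omega$ and $B(p)\cong[p]$.
\end{lem}
\begin{proof}
Put $\bP=\Omega$, $\bX=\II$ and $\bS(p,x)=\II+[p]$. Call the elements of the second summand \emph{marked}. Let $\bQ(p,h)$ be the proposition that every $h(x)$ is marked. If $p$ holds, there is exactly one such $h$. If there is such an $h$, then $h(0)$ shows that $p$ holds. Thus $B(p)\cong[p]$, and $s\approx t$ is the proposition $\rho(s,t)$.

Let $\rho(s,t)$ be true if $s$ and $t$ are both marked or both unmarked. Otherwise one of them is a marked element of some $\bS(p,x)$ and the other is an unmarked element $\mathsf{inl}(y)$ of some $\bS(p',x')$. In that case put
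\[ \rho(s,t)\triangleq(x=y\lor x=x'). \]
Finally put $\mathbf{c}_{p,x}(y)=\mathsf{inl}(y)$.

The remaining operations take values in propositions, so we only check that these hold. The relation $\rho$ is symmetric. In $\mathbf{e}_1$ both sides are unmarked, and in $\mathbf{e}_4$ both are marked. In $\mathbf{cong}_n$ both sides have the same marking, by (I1). When the markings differ, $\mathbf{e}_2$ holds by the disjunct $x=y$ and $\mathbf{e}_3$ by the disjunct $x=x'$.

For $\mathbf{tr}$, suppose that every $h(x)$ is marked and that $h(x)\approx h'(x')$ for all $x,x'$. If $h'(x')=\mathsf{inl}(y)$, then $\forall x.\ (x=y\lor x=x')$, contradicting (I2). So every $h'(x')$ is marked.
\end{proof}

\begin{thm}\label{thm:counter}
The theory $\Th_0$ satisfies (A1)--(A3) and does not satisfy external univalence. Hence \cite[Theorem~7.14]{Boc22} is false as stated.
\end{thm}
\begin{proof}
The assumptions hold by Lemma~\ref{lem:assumptions}. Suppose that $\Th_0$ satisfies external univalence. Saturation at $\bP$ makes $\bP\times\Unit$ contractible over $(p:\bP)$. Then $\J$ produces a term of $\Th_0$
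\[ p,p':\bP,\ b:B(p)\ \vdash\ t:B(p'). \]
Interpret it by Lemma~\ref{lem:model}, with $p$ true and $p'$ false. We obtain a map from the terminal cubical set to the empty one, which is impossible.
\end{proof}

\begin{rem}
The counterexample can be made finitely presented. Add an operation $\rho'(s,t):\bP$ and put $(s\approx' t)\triangleq B(\rho'(s,t))$. Replace the $\mathbf{cong}_n$ by four operations stating that $\approx'$ is reflexive, is transitive, implies $\approx$, and satisfies $\mathbf{cong}_1$. Each $\mathbf{cong}_n$ is then derived by changing one coordinate at a time. The proof of Lemma~\ref{lem:assumptions} is unaffected, and in the model $\rho'$ is ``having the same marking''.
\end{rem}

\section{Applications}

\subsection{Sorts that compose automatically}

\begin{prop}\label{prop:automatic}
Assume (A1)--(A3). A sort $\bS$ composes in each of the following cases:
\begin{enumerate}
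\item $\bS$ is closed;
\item $\bS_E$ is isomorphic to a telescope of monomials, each of which is basic or has a head that composes.
\end{enumerate}
\end{prop}
\begin{proof}
In case (1), $\partial\bS$ has a unique edge, so the edges of $\bS$ form a single relation $a\edge b$. It is reflexive by Lemma~\ref{lem:loops}. Given $a\edge b$ and $a\edge b'$, join them as elements of $\Out_\bS(a)$, over a reflexive loop at $a$. The first component of the result is an edge $b\edge b'$. A reflexive relation with this property is symmetric and transitive, so $\bS$ composes.

In case (2), $\bS_E$ has lifts by Lemmas~\ref{lem:monomial} and~\ref{lem:closure}, and Lemma~\ref{lem:composes} applies. None of these lemmas uses (A4).
\end{proof}

\begin{cor}\label{cor:printed}
Let $\Th$ be a SOGAT with homotopy relations. Suppose that $\Th$ has no representable sort, or that every sort of $\Th$ is closed or representable. Then (A1)--(A3) imply external univalence.
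\end{cor}
\begin{proof}
If there is no representable sort, every monomial is basic. If $\bS$ is representable, then so is $\bS_E$, which is thus isomorphic to a telescope of basic types. Under either hypothesis, Proposition~\ref{prop:automatic} gives (A4). Apply Theorem~\ref{thm:main}.
\end{proof}

More generally, fix a telescope of monomials for each $\bS_E$. Write $\bS'\prec\bS$ when $\bS$ is not closed and $\bS'$ is the head of a non-basic monomial in this telescope. If $\prec$ is well founded, then (A4) follows from Proposition~\ref{prop:automatic} by induction. The printed theorem can therefore fail only through a regress of this kind. In $\Th_0$ we have $\bS\prec\bS$.

\subsection{Categories and type theories}

The theory of categories has no representable sort. In each type theory treated in \cite[\S8]{Boc22}, with or without universes, the sorts of types are closed and the sorts of terms are representable. Corollary~\ref{cor:printed} applies in all these cases. The verifications of (A1)--(A3) given there, which we do not repeat, are thus all that is needed to conclude external univalence.

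\section{Future work}

When $\prec$ is not well founded, (A4) must be checked directly. It would be interesting to know whether this situation arises for a theory of independent interest. Also, our identity types are only weakly stable: the $\Sigma$-case of Lemma~\ref{lem:path} uses a reflexive loop in the ambient context, and such loops need not commute with substitution. The strictification conjecture of \cite[\S9]{Boc22} is not addressed by our argument.

\end{document}
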